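\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\d{\partial}
\def\oM{\overline{\mathcal{M}}}
\def\cP{\mathcal{P}}
\def\cW{\mathcal{W}}
\def\cT{\mathcal{T}}
\def\BV{\mathsf{BV}}
\def\Hy{\mathsf{Hycomm}}
\def\bV{\overline{V}}
\def\bH{\overline{H}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title[Gromov-Witten theory via BCOV theory]{Gromov-Witten theory of minimal varieties via BCOV theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Losev, Shadrin, and Shneiberg obtained the potential of a cohomological field theory from a cyclic Hodge dGBV algebra by a BCOV-type sum over graphs. Shadrin identified this sum with a Givental transform of a topological field theory.

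We prove a converse. The all-genus Gromov-Witten potential of every smooth projective variety of dimension at least three with nef canonical class and $b_1=0$ arises in this way, from an algebra in which each graph is a finite sum. This includes Calabi-Yau manifolds with $b_1=0$. The bound on the dimension is sharp: no regularization compatible with the axioms gives the potential of a curve, or of a surface with $c_1\neq0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the inverse problem for Hodge field theory: which Gromov-Witten potentials does it produce? We first explain where the question comes from.

\subsection{BCOV theory}

Bershadsky, Cecotti, Ooguri, and Vafa~\cite{BCOV} proposed to compute the Gromov-Witten invariants of a Calabi-Yau threefold by the Feynman expansion of a cubic action on its mirror. Barannikov and Kontsevich~\cite{BK} showed that the tree level of this expansion solves the WDVV equation. Losev, Shadrin, and Shneiberg~\cite{LS,LSS} extended the construction to all genera and all descendants. Their input is a cyclic Hodge algebra, and their output, called Hodge field theory, satisfies all tautological equations.

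The motivation in~\cite{LSS} was to find string theories that degenerate exactly to quantum field theories, and the authors warned that their axioms might be too restrictive. In the geometric examples the loops require a regularization, and it was left open whether the $1/12$-axiom holds~\cite[Section 1.4]{Sha}. Later work uses more general Feynman rules. The quantization of BCOV theory formulated by Costello and Li~\cite{CL}, and its solution announced by Li and Wang~\cite{LW}, have new vertices in higher genus. So does the BCOV rule for the quintic proved in~\cite{CGL}. In Hodge field theory, by contrast, the primary invariants of all genera come from one cubic vertex and one propagator.

\subsection{Givental group action}

By the theorem of Givental and Teleman~\cite{Giv,Tel}, a semi-simple cohomological field theory (CohFT) is a Givental transform of a topological field theory (TFT). This says nothing about Calabi-Yau manifolds or minimal varieties of general type, whose quantum cohomology is nowhere semi-simple.

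Shadrin~\cite{Sha} showed that Hodge field theory is also a Givental transform of a TFT, provided that the TFT carries a differential and one passes to cohomology at the end. The inverse problem therefore asks for a Givental formula without semi-simplicity.

\subsection{Results}

By the Gromov-Witten potential we mean the total ancestor potential, that is, the potential of the Gromov-Witten CohFT over the Novikov ring. It includes all genera, all $\psi$-classes, and all insertions, even or odd.

\begin{theorem}\label{thm:main}
Let $X$ be a connected smooth complex projective variety of dimension $d\geq3$ with nef canonical class and $b_1(X)=0$. Then the Gromov-Witten potential of $X$ is the Hodge field theory potential of a finitely convergent cyclic Hodge algebra with cohomology $H^*(X)$.

More generally, this holds for every CohFT of minimal type of dimension $d\geq3$.
\end{theorem}

Minimal type is a condition on the grading, see Section~\ref{sec:minimal}. Finite convergence means that every graph is a sum with finitely many non-zero terms, see Section~\ref{sec:convergence}.

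\begin{theorem}\label{thm:nogo}
Let $X$ be a smooth projective curve, or a smooth projective surface with $c_1(X)\neq0$ in rational cohomology. Then the Gromov-Witten potential of $X$ is not the potential of any regularized cyclic Hodge algebra.
\end{theorem}

A regularization is any way to evaluate graphs that keeps the finite-dimensional rules, see Section~\ref{sec:regularized}. Theorem~\ref{thm:nogo} applies in particular to the elliptic curve, the example discussed in~\cite[Section 1.4]{Sha}. The Gromov-Witten theory of a K3 surface is a TFT, so it is a Hodge field theory with zero differentials. Thus, for projective manifolds with holonomy $SU(d)$, the answer to the inverse problem is negative for $d=1$ and positive for all $d\geq2$.

\subsection{Plan of the paper}

Section~\ref{sec:notions} describes the CohFTs that we realize. Section~\ref{sec:hft} recalls Hodge field theory. In Section~\ref{sec:construction} we construct the algebra and prove Theorem~\ref{thm:main}. In Section~\ref{sec:obstruction} we prove Theorem~\ref{thm:nogo}.

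\subsection{Remarks}

First, our algebra is built from the CohFT. We do not identify it with the Dolbeault algebra of a mirror manifold, and we do not compute new invariants. Theorem~\ref{thm:main} is an existence theorem, and it falls short of geometric mirror symmetry. We also leave open the case $b_1>0$ in dimension at least three.

Second, in genus zero the homotopical relation between BV algebras and hypercommutative algebras is due to Drummond-Cole and Vallette~\cite{DV}, Drummond-Cole~\cite{DC}, and Khoroshkin, Markarian, and Shadrin~\cite{KMS}. We use the last of these papers. What has to be added is a strict Hodge decomposition, a non-degenerate scalar product, and control of all loops.

Third, two steps have precedents in other subjects. Making a scalar product non-degenerate is the problem solved for commutative dg algebras by Lambrechts and Stanley~\cite{LaS}, and adjoining a dual module is a familiar device there, see~\cite{MSZ}. Changing one amplitude of a CohFT at a time goes back to Pandharipande and Zvonkine~\cite{PZ}.

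\section{Basic notions}\label{sec:notions}

\subsection{Coefficients}

Until Section~\ref{sec:obstruction}, $R$ is a commutative $\C$-algebra graded by non-positive even integers. All modules are graded $R$-modules, $|x|$ is the degree of $x$, and signs follow the Koszul rule. We say that a homogeneous scalar vanishes \emph{by degree} if its degree is positive.

\subsection{CohFTs of minimal type}\label{sec:minimal}

Let $V_\C$ be a finite-dimensional non-negatively graded vector space with $V_\C^0=\C\cdot1$ and $V_\C^1=0$. Let $\eta$ be a non-degenerate graded symmetric form that pairs degree $i$ with degree $2d-i$. We put
\[
V=V_\C\otimes R=R\cdot 1\oplus\bV\oplus R\cdot p ,
\]
where $|p|=2d$, $\eta(1,p)=1$, and $\bV$ has a basis in degrees $2,\dots,2d-2$. Let $\chi$ be the superdimension of $V_\C$.

A CohFT with unit $1$ is a system of $S_n$-equivariant maps $\alpha_{g,n}\colon V^{\otimes n}\to H^*(\oM_{g,n})\otimes R$ that satisfies the usual gluing and unit axioms~\cite[Section 2]{Sha}. Its correlators are
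\[
\langle\tau_{k_1}(v_1)\cdots\tau_{k_n}(v_n)\rangle_g=\int_{\oM_{g,n}}\alpha_{g,n}(v_1,\dots,v_n)\,\psi_1^{k_1}\cdots\psi_n^{k_n},
\]
and its potential is $Z=\exp\sum_g\hbar^{g-1}F_g$, where $F_g$ is their generating series. A correlator is primary if all $k_i=0$.

We say that $\alpha$ is \emph{of minimal type of dimension $d$} if $\alpha_{g,n}$ has degree $2d(g-1)$ and $\langle\tau_0(1)\rangle_1=0$. A correlator then has degree
\begin{equation}\label{eq:degree}
(2d-6)(g-1)+\sum_{i=1}^n\bigl(|v_i|+2k_i-2\bigr).
\end{equation}

For $X$ as in Theorem~\ref{thm:main}, take $V_\C=H^*(X;\C)$ and the graded Novikov ring with $|q^\beta|=2c_1(X)\cdot\beta\leq0$. The formula for the virtual dimension and the fundamental class axiom show that the Gromov-Witten CohFT is of minimal type.

\subsection{Initial data}

Fix a basis $w_1,\dots,w_r$ of $V_\C^2$. For $g\geq1$, let $f_g(t)$ be the restriction of $F_g$ to the primary insertion $t_1w_1+\dots+t_rw_r$. Suppose that $d\geq3$. By~\eqref{eq:degree}, $f_g$ has coefficients in $R^0$, and it vanishes unless $g=1$ or $d=3$.

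\begin{lemma}\label{lem:data}
Let $d\geq3$. Consider a system of correlators on $V$ of degrees~\eqref{eq:degree} that satisfies the string equation, the dilaton equation, and the genus zero topological recursion relation, with $\langle\tau_0(1)\rangle_1=0$ and $\langle\tau_1(1)\rangle_1=\chi/24$. It is determined by its genus zero primary correlators on $\bV$ and by the series $f_g$.
\end{lemma}

\begin{proof}
In genus zero, the recursion removes the $\psi$-classes and the string equation removes the unit. A primary correlator that contains $p$ and no unit vanishes by degree.

In genus $g\geq1$, use the string equation to remove $\tau_0(1)$. All terms of~\eqref{eq:degree} are then non-negative, so a non-zero correlator contains only $\tau_1(1)$ and $\tau_0(w_i)$. The dilaton equation removes $\tau_1(1)$.
\end{proof}

\section{Hodge field theory}\label{sec:hft}

\subsection{Cyclic Hodge algebras}

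We follow~\cite{LSS,Sha}. A \emph{square} with generator $a$ is a free module with basis $a$, $Qa$, $G_-a$, $QG_-a$. Here $Q$ and $G_-$ are anticommuting differentials of degrees $1$ and $-1$. The operator $G_+$ kills $a$ and $G_-a$, and sends $Qa$ to $a$ and $QG_-a$ to $G_-a$. We call $G_-a$ the \emph{bottom} and $Qa$ the \emph{top}. The operator $G_-G_+$ sends the top to the bottom and kills the other three basis vectors.

A \emph{cyclic Hodge algebra} is a graded commutative associative algebra $H$ with a unit and a linear function $\int$ of degree $-2d$, such that:
\begin{enumerate}
\item $H=H_0\oplus H_4$, where $H_4$ is a sum of squares, and $Q$, $G_-$, $G_+$ vanish on $H_0$;
\item $Q$ is a derivation;
\item $G_-$ is a differential operator of order at most two (the $7$-term relation);
\item $(x,y)=\int xy$ is non-degenerate, $Q$ is skew-symmetric, and $G_\pm$ are symmetric;
\item $\str(G_-\circ x\cdot)=\frac1{12}\str(G_-(x)\cdot)$ for all $x$.
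\end{enumerate}
The projections to $H_4$ and $H_0$ are $\Pi_4=[Q,G_+]$ and $\Pi_0=1-\Pi_4$. The \emph{handle element} $e$ is defined by $\int ex=\str(x\cdot)$.

A \emph{reduced algebra} is a commutative associative algebra without unit, with a scalar product for which $(xy,z)$ is graded symmetric, that satisfies (1)--(4).

\subsection{Correlators}

The correlator $\langle\tau_{k_1}(v_1)\cdots\tau_{k_n}(v_n)\rangle_g$, $v_i\in H_0$, is a sum over connected stable graphs of genus $g$ with $n$ legs, each divided by the order of its automorphism group. We put $v_i$ on the $i$-th leg and the bivector $[G_-G_+]$ of the operator $G_-G_+$ on each edge. A vertex of genus $h$ with inputs $x_1,\dots,x_m$ has the weight
\[
\int_{\oM_{h,m}}\prod_{\text{legs $i$ at the vertex}}\psi_i^{k_i}\ \cdot\ \int e^hx_1\cdots x_m .
\]
The factor $e^h$ stands for the $h$ empty loops of~\cite{LSS,Sha}. A primary correlator involves only trivalent graphs whose vertices have genus zero.

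Let $Z^\circ$ be the potential of the TFT defined by $H$. By~\cite[Proposition 2]{Sha}, the potential of these correlators is
\begin{equation}\label{eq:givental}
Z=\exp\bigl(-(G_-G_+z)\hat{\ }\,\bigr)Z^\circ\big|_{H_0},
\end{equation}
where the hat denotes Givental's quantization.

\subsection{Convergence}\label{sec:convergence}

Our algebras have infinite rank. The module $H_4$ is the direct sum of one family of squares and of the direct product of another family. (Over a field, such a product is again a direct sum of squares.) Supertraces are computed square by square. The bivector $[G_-G_+]$ is a formal linear combination of tensor products of bottoms.

A \emph{state} of a graph is a choice of one term of this combination on each edge. We call $H$ \emph{finitely convergent} if only finitely many squares contribute to each supertrace above, the handle element exists, and each graph has only finitely many states of non-zero weight.

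\section{The algebra of a CohFT}\label{sec:construction}

We fix a CohFT $\alpha$ of minimal type of dimension $d\geq3$. The construction has three steps. We state them first and collect the proofs in Section~\ref{sec:proofs}.

\subsection{Trees}

\begin{proposition}\label{prop:trees}
There is an algebra $A$ that satisfies all axioms of a reduced algebra except non-degeneracy, with the following properties.
\begin{itemize}
\item[(a)] $A$ is the direct sum of $(\bV,\eta)$ and of squares whose generators $a_i$ have degree at least $3$.
\item[(b)] The sums over trivalent trees in $A$ are the genus zero primary correlators of $\alpha$ on $\bV$.
\item[(c)] Put $b_i=G_-a_i$. There are integers $\ell_i$ such that, if $b_j$ occurs in $G_-G_+(b_ix_1\cdots x_m)$, where $m\geq1$ and each $x_s$ is a bottom or lies in $\bV$, then $\ell_j>\ell_i$.
\end{itemize}
\end{proposition}

In particular, all basis vectors of $A$ have degree at least $2$.

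\subsection{The scalar product}

Write $A=\bV\oplus L\oplus M$, where $L$ is the sum of the squares with $|a_i|\leq d$ and $M$ is the sum of the others. Let $L^\vee$ be the graded dual of $L$, shifted so that evaluation has degree $-2d$. With the adjoint operators, it is the product of the dual squares. The bottom $b^i$ of the $i$-th dual square is, up to sign, the function that reads the coefficient of $Qa_i$.

Put $B=\bV\oplus L$ and $\bH=B\oplus L^\vee$. We keep the scalar product on $B$, and for $\xi,\xi'\in L^\vee$ and $x\in B$ we put $(\xi,x)=\xi(\pr_Lx)$ and $(\xi,\xi')=0$. Define $\varphi\colon A\to\bH$ as the identity on $B$ and by $\varphi(m)=(m,\cdot)|_L$ on $M$.

The product on $\bH$ is defined as follows. For $x,y\in B$ we put $x\cdot y=\varphi(xy)$. We put $\xi\cdot\xi'=0$. Finally, $\xi\cdot x$ is the unique element of $\bV\oplus L^\vee$ such that
\begin{equation}\label{eq:dualproduct}
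(\xi\cdot x,y)=\xi\bigl(\pr_L(xy)\bigr)\quad\text{for all }y\in B .
\end{equation}

\begin{proposition}\label{prop:double}
$\bH$ is a reduced algebra. The map $\varphi$ preserves the product, the scalar product, and the operators.
\end{proposition}

\subsection{Loops}

Consider all pairs $(g,t^I)$, where $g\geq1$, $t^I$ is a monomial in $t_1,\dots,t_r$, and $2g-2+|I|>0$. If $d>3$, take only $g=1$. For each pair choose a connected trivalent graph $\Gamma=\Gamma_{g,I}$ with first Betti number $g$. Its legs are labeled by the factors of $t^I$, and no vertex carries two legs. For $g=1$ we take a cycle. For $g\geq2$ we attach the legs to distinct interior points of an edge of a trivalent graph.

For each half $h$ of an edge of each $\Gamma$, add to $\bH$ a square with bottom $u_h$. The squares of the two halves of an edge are dual to each other and orthogonal to everything else. If $d=3$, put $|u_h|=2$. If $d>3$, orient the cycle and put $|u_h|=2$ on incoming half-edges and $|u_h|=2d-4$ on outgoing ones. Denote the direct sum by $\bH_\lambda$, and extend the product $x\cdot y$ by zero.

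Each vertex of $\Gamma$ defines a cubic monomial on $\bH_\lambda$. It is the product of the coordinates along $u_h$ for its half-edges, and along $w_i$ for its leg if it has one. Choose a scalar $\lambda_\Gamma\in R^0$ and multiply the monomial of one vertex of $\Gamma$ by it. Let $c$ be the symmetric trilinear form given by the third derivatives of the sum of all these monomials. It has degree $-2d$. Define
\[
(x*y,z)=c(x,y,z),\qquad x\circ y=x\cdot y+x*y .
\]
Each monomial contains at least two new coordinates, so $x*y$ is a finite sum.

Finally, put $H_\lambda=R\cdot1\oplus\bH_\lambda\oplus R\cdot p$. Here $1$ is the unit, $p$ annihilates $\bH_\lambda$ and itself, and
\[
xy=x\circ y+(x,y)\,p\qquad\text{for }x,y\in\bH_\lambda .
\]
The operators vanish on $1$ and $p$, and $\int$ is the coefficient of $p$.

\begin{proposition}\label{prop:algebra}
$H_\lambda$ is a cyclic Hodge algebra with $H_0=(V,\eta)$ and $e=\chi p$.
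\end{proposition}

\begin{proposition}\label{prop:graphs}
$H_\lambda$ is finitely convergent, and its correlators satisfy the hypotheses of Lemma~\ref{lem:data}. Its genus zero primary correlators on $\bV$ are those of $\alpha$. Its series $f_g$ are given by
\begin{equation}\label{eq:covers}
\sum_{g\geq1}\hbar^{g-1}f_g(t)=\sum_{\Gamma=\Gamma_{g,I}}\ \sum_{m\geq1}N_{\Gamma,m}\bigl(\lambda_\Gamma\,t^I\hbar^{g-1}\bigr)^m ,
\end{equation}
where the rational numbers $N_{\Gamma,m}$ do not depend on $\lambda$, and $N_{\Gamma,1}=\pm1$.
\end{proposition}

\subsection{Proofs}\label{sec:proofs}

\subsubsection{Proof of Theorem~\ref{thm:main}}

The coefficient of $t^I\hbar^{g-1}$ in~\eqref{eq:covers} is $\pm\lambda_{\Gamma_{g,I}}$ plus a polynomial in the parameters of graphs with smaller $2g-2+|I|$. So we can choose the $\lambda_\Gamma\in R^0$ inductively to make all $f_g$ equal to those of $\alpha$. By Proposition~\ref{prop:graphs} and Lemma~\ref{lem:data}, all correlators of $H_\lambda$ and $\alpha$ then coincide. \qed

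\subsubsection{An operad of trees}\label{sec:operad}

We prepare the proof of Proposition~\ref{prop:trees}. Operads here are over $\C$ and have no constants.

Let $\Lambda=\C[G_-]/(G_-^2)$, and let $\BV$ be the cyclic operad of BV algebras. Its unary part is $\Lambda$. Its component with $n\geq3$ legs is the homology of the moduli space of spheres with $n$ framed points~\cite{Get,GK}. This space is a trivial $(S^1)^n$-bundle over $\mathcal M_{0,n}$, so
\begin{equation}\label{eq:free}
\BV((n))\cong H_*(\mathcal M_{0,n})\otimes\Lambda^{\otimes n}
\end{equation}
as a $\Lambda^{\otimes n}$-module. The first factor lies in degrees $3-n,\dots,0$.

Let $K$ be a dg algebra that contains $\Lambda$ and splits as $\Lambda\oplus K'$ as a graded $\Lambda$-bimodule. The amalgamated product $\BV*_\Lambda K$ has the usual normal form. Its component with $n\geq3$ legs is a direct sum over stable trees, with $\BV$ at the vertices, $K'$ on the edges, and $K$ on the legs. Tensor products are taken over $\Lambda$, and an edge that receives a label in $\Lambda$ is contracted. Filter this complex by the number of edges. By~\eqref{eq:free}, the graded piece of a tree is
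\[
\bigotimes_{\text{vertices}}H_*(\mathcal M_{0,n_v})\otimes\bigotimes_{\text{edges}}K/\Lambda\otimes\bigotimes_{\text{legs}}K .
\]
Hence a quasi-isomorphism of such algebras that is the identity on $\Lambda$ induces a quasi-isomorphism of operads.

Let $E$ be the dg algebra with basis $\Pi_0$, $\Pi_4$, $G_-$, $G_+$, $G_-G_+$. It is the product of $\C\Pi_0$ and the exterior algebra on $G_\pm$ with unit $\Pi_4$, and $\d G_+=\Pi_4$. Its cohomology is $\C$, and we take $E'=\C\Pi_0\oplus\Lambda G_+$. The operad $\cP=\BV*_\Lambda E$ is cyclic, with $\Pi_0$ and $G_\pm$ symmetric.

Let $\cW\subset\cP$ be the span of the trees with $\Pi_0$ on all legs. It is a cyclic operad without unary operations. Composition in $\cW$ creates an edge labeled by $\Pi_0$. So, as a graded operad, $\cW$ is freely generated by the trees with all edge labels in $\Lambda G_+$. Let $\mu_n\in\cW((n))$ be the sum of all trivalent trees with the product at the vertices and $G_-G_+$ on the edges.

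Let $\Hy$ be the cyclic operad with components $H_*(\oM_{0,n})$, $n\geq3$.

\begin{lemma}\label{lem:retraction}
There is a morphism of dg cyclic operads $\cW\to\Hy$ that sends $\mu_n$ to the fundamental class of $\oM_{0,n}$.
\end{lemma}

\begin{proof}
We use the following result~\cite[Theorem 1.3 and Section 2.2]{KMS}. Let $K=\Lambda*\C\langle\phi_1,\phi_2,\dots\rangle$, put $\phi(z)=\sum\phi_iz^i$, and define the differential by $e^{-\phi(z)}\d e^{\phi(z)}=\d+zG_-$. Then $H^*(K)=\C$, and there is a quasi-isomorphism $\theta$ from $\Hy$ to $\BV*_\Lambda K$. It sends a fundamental class to a sum over rooted trees, with products and $\psi$-integrals at the vertices. The root carries $e^{\phi(\psi)}$, the leaves carry $e^{-\phi(-\psi)}$, and the edges carry
\[
\bigl(1-e^{-\phi(-\psi'')}e^{\phi(\psi')}\bigr)/(\psi'+\psi'').
\]

The assignment $\phi(z)\mapsto-zG_-G_+$ is a quasi-isomorphism $K\to E$. It turns the edge operator into $G_-G_+$. After we apply $\Pi_0$ to all legs, the sum becomes $\mu_n$. Since $1-\Pi_0$ is a boundary, this last operation does not change cohomology classes, and $\cW$ has the same cohomology as $\cP$ for $n\geq3$. So $[\oM_{0,n}]\mapsto[\mu_n]$ is an isomorphism $\Hy\to H^*(\cW)$. It is cyclic because $\mu_n$ is $S_n$-invariant.

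The number $w$ of letters $G_-$ is a second grading of $\cW$, preserved by $\d$. The element $\mu_n$ has $w=n-3$ and degree $-2w$. Therefore the cohomology of weight $w$ lies in degree $-2w$. Let $\cW'$ consist, in each weight $w$, of the cocycles of degree $-2w$ and all elements of lower degree. We get quasi-isomorphisms of cyclic operads $\cW\leftarrow\cW'\to\Hy$.

Let $\cW''$ be the operad of paths $\gamma\in\cW\otimes\C[s,ds]$ with $\gamma(0)\in\cW'$. Evaluation at $s=1$ is a surjection $\cW''\to\cW$ with acyclic kernel. We construct a section $\sigma$ on the free generators, ordered by the number of legs and then by decreasing degree. For a generator $u$, the cocycle $\sigma(\d u)$ is already defined. Choose a lift $\tilde u$ and correct it by an element of the kernel so that $\d\tilde u=\sigma(\d u)$. Then average the choice over $S_n$.

The composition of $\sigma$, evaluation at $s=0$, and $\cW'\to\Hy$ sends each cocycle to its class. This is the required morphism.
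\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:trees}}

For basis vectors $v_i\in\bV$, the class $\alpha_{0,n}(p,v_2,\dots,v_n)$ has degree at least $2n-2$, so it vanishes. Hence the terms $1\otimes p$ and $p\otimes1$ drop out of the gluing axiom, and $\bV$ is a cyclic $\Hy$-algebra. By Lemma~\ref{lem:retraction}, it is a cyclic $\cW$-algebra with zero differential, on which $\mu_n$ is the $n$-point primary correlator.

Let $A$ be the $\cP$-algebra generated by $\bV$, subject to two relations: $\Pi_0v=v$ for $v\in\bV$, and the operations of $\cW$ act on $\bV$ in the given way. The operator $Q$ is induced by $\d$.

To define $(x,y)$, join the roots of the trees that represent $x$ and $y$. The result is an element of $\cW$ with vectors of $\bV$ on its legs, and we evaluate it. For $x,y\in\bV$ we use $\eta$. This respects the relations because $\bV$ is a cyclic $\cW$-algebra. The invariance of the scalar product and the symmetry of $G_\pm$ come from the cyclic structure of $\cP$. The operator $Q$ is skew-symmetric because boundaries in $\cW$ evaluate to zero. Property (b) holds by construction.

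Let $\cT$ be the span of the rooted trees with root label in $\Pi_4E$, edge labels in $\Lambda G_+$, and $\Pi_0$ on the leaves. Consider any rooted tree in $\cP$ with $\Pi_0$ on the leaves. If its root label is $\Pi_0$, it lies in $\cW$. If its root label lies in $\Pi_4E$, cut it at the first label $\Pi_0$ on each path from the root. This writes it uniquely as a tree of $\cT$ followed by operations of $\cW$ or identities. Therefore
\[
A=\bV\oplus\bigoplus_{\ell\geq2}\cT(\ell)\otimes_{S_\ell}\bV^{\otimes\ell}.
\]

The submodule $G_+A$ is spanned by the trees with root label in $\Lambda G_+$. It has the form $D\otimes R$, where $D$ is a $\Lambda$-module graded by the degree and by the number of leaves. By~\eqref{eq:free}, $D$ is a sum of spaces of coinvariants of finite groups in free $\Lambda$-modules. So it is $G_-$-acyclic, hence free. Choose bihomogeneous free generators $a_i$, and let $\ell_i$ be the number of leaves of $a_i$.

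Since $[Q,G_+]=\Pi_4$ and $G_+^2=0$, we have $\Pi_4A=G_+A\oplus QG_+A$, and $Q$ is injective on $G_+A$. So $\Pi_4A$ is the direct sum of the squares generated by the $a_i$.

It remains to bound $|a_i|$. The quotient $D/G_-D$ is spanned by trees with root label $G_+$ and with elements of $H_*(\mathcal M_{0,m_v+1})$ at the vertices, where $m_v$ is the number of inputs. Suppose there are $\ell$ leaves and $k\leq\ell-1$ vertices. The vertices, edges, and root lower the degree by at most
\[
\sum_v(m_v-2)+2(k-1)+1=\ell+k-2\leq2\ell-3 .
\]
The leaves contribute at least $2\ell$. This proves (a).

Finally, $G_-G_+(b_ix_1\cdots x_m)$ is a combination of trees of $\cT$, and each of them has the leaves of all the factors. This proves (c). \qed

\subsubsection{Proof of Proposition~\ref{prop:double}}

The basis vectors of $L$ have degree at most $d+1$. Those of $M$ have degree at least $d$, with equality only for bottoms. Two bottoms are orthogonal, since $G_-$ is symmetric and $G_-^2=0$. By degree, we get
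\begin{equation}\label{eq:M}
(M,\bV\oplus M)=0,\qquad MA\subset\bV\oplus M .
\end{equation}

The scalar product on $\bH$ is non-degenerate: pair an element successively with $L^\vee$, $\bV$, and $L$. By~\eqref{eq:M}, $\varphi$ preserves the scalar product. It commutes with the operators, since those on $L^\vee$ are defined by adjointness. The form $(x\cdot y,z)$ is graded symmetric and $Q$-invariant. Indeed, it is the form of $A$ on $B^{\otimes3}$, it is given by~\eqref{eq:dualproduct} if one argument lies in $L^\vee$, and it vanishes otherwise. So $Q$ is a derivation.

Next we check that $\varphi$ is multiplicative. Let $m,m'\in M$ and $x\in B$. By~\eqref{eq:M}, the elements $\varphi(m)\cdot x$, $\varphi(mx)$, and $\varphi(mm')$ lie in $\bV\oplus L^\vee$. So they are determined by their scalar products with all $y\in B$. We have
\begin{align*}
(\varphi(m)\cdot x,y)&=(m,\pr_L(xy))=(m,xy)=(\varphi(mx),y),\\
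(\varphi(mm'),y)&=(m,m'y)=0,
\end{align*}
as required.

After pairing with a fourth element, associativity says that $(x\cdot y,z\cdot w)$ is graded symmetric. The $7$-term relation then says that
\begin{equation}\label{eq:seven}
\sum_{3\text{ pairings}}\pm\bigl(G_-(x\cdot y),z\cdot w\bigr)=\sum_{4\text{ arguments}}\pm\bigl(G_-(x)\cdot y,z\cdot w\bigr).
\end{equation}
Both conditions are symmetric in the four arguments. If three arguments lie in $B\subset\varphi(A)$, they follow from the identities in $A$.

Suppose that at least two arguments lie in $L^\vee$. We show that every term vanishes. A term that does not contain a product of two elements of $L^\vee$ has the form $(\xi\cdot x,\xi'\cdot y)$ or $(G_-(\xi\cdot x),\xi'\cdot y)$. The second vanishes because $G_-(\xi\cdot x)\in L^\vee$, which is orthogonal to $\bV\oplus L^\vee$.

The first depends only on the $\bV$-components. For a basis vector $v\in\bV$ with $|v|\geq d$, we have $\pr_L(xv)=0$ by degree. So, by~\eqref{eq:dualproduct}, the $\bV$-component of $\xi\cdot x$ is a combination of basis vectors of degree at least $d+1$. Any two such vectors are orthogonal. \qed

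\subsubsection{Proof of Proposition~\ref{prop:algebra}}

The product $x*y$ lies in the span $N$ of $V_\C^{2d-2}$ and the tops of the new squares. Every element of $N+G_-N$ annihilates $\bH_\lambda$ for both products. For $*$, this holds because $c$ involves only the coordinates along $u_h$ and $w_i$, and $2d-2>2$. For $\cdot$, it holds by definition on the new squares and by degree on $V_\C^{2d-2}$.

Hence $N+G_-N$ is orthogonal to all products, and
\[
(x\circ y,z\circ w)=(x\cdot y,z\cdot w),\qquad
(G_-(x\circ y),z\circ w)=(G_-(x\cdot y),z\cdot w).
\]
So $\circ$ is associative and satisfies~\eqref{eq:seven}. The form $c$ vanishes if one argument lies in the image of $Q$, so $Q$ is still a derivation. Thus $\bH_\lambda$ is a reduced algebra.

Adjoining $1$ and $p$ adds only the $p$-components of these three identities. For associativity, this component is the symmetry of $(x\circ y,z)$. For the Leibniz rule, it is the skew-symmetry of $Q$. For the $7$-term relation, it follows from the symmetry of $G_-$.

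If $x$ is a basis vector other than $1$, then $|x|\geq2$. All diagonal entries of $x\cdot$ and $G_-\circ x\cdot$ then vanish by degree. The same holds for infinite sums in $L^\vee$, since each entry depends on finitely many of their coordinates. The diagonal of $G_-$ is zero, and each square has superdimension zero. So both sides of the $1/12$-axiom vanish, and $e=\chi p$. \qed

\subsubsection{Proof of Proposition~\ref{prop:graphs}}

Consider a state of non-zero weight on a graph with at least one edge and with basis vectors of $V$ on the legs. Each vertex has a bottom among its inputs. Since $p$ annihilates bottoms, each vertex has genus zero and no input $p$. Bottoms are orthogonal to each other and to $V$, so each vertex has at least three inputs different from $1$.

The bivector on the edges has the form
\begin{equation}\label{eq:propagator}
\sum_{\{h,h'\}}\pm(u_h\otimes u_{h'}+u_{h'}\otimes u_h)+\sum_i(\pm b_i\otimes b^i\pm b^i\otimes b_i)+\sum_{i,j}q_{ij}\,b^i\otimes b^j .
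\end{equation}
The first sum is over the edges of the graphs $\Gamma_{g,I}$, and $i,j$ run over the squares of $L$. The last sum, with $q_{ij}=\pm(b_i,Qa_j)$, compensates for the scalar product on $L$. There is no term $b_i\otimes b_j$, because $L^\vee$ is isotropic.

\emph{States that contain some $u_h$.} We have $u_h\circ x\in N$, and $N$ is orthogonal to all products. So a vertex with an input $u_h$ has exactly three inputs different from $1$, and its weight is a multiple of $c$. It is therefore a copy of a vertex of some $\Gamma_{g,I}$. By connectedness, this holds at all vertices, with the same $\Gamma_{g,I}$. After we erase the unit legs, the state becomes a covering map onto $\Gamma_{g,I}$. A given graph has only finitely many such maps to the graphs $\Gamma_{g,I}$, and a tree has none.

\emph{The other states.} Call the vectors $b^i$ dual. By~\eqref{eq:propagator}, each edge has a dual vector on at least one end. Since $L^\vee L^\vee=0$, each vertex has at most one dual input.

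Suppose that the graph contains a cycle. A cycle has as many vertices as edges. So each of its edges has exactly one dual end, and each of its vertices receives exactly one of these ends. Its edges thus carry indices $i_1,\dots,i_k,i_{k+1}=i_1$, and the weights of its vertices are multiples of
\[
b^{i_{s+1}}\bigl(\pr_L(b_{i_s}x_1\cdots x_m)\bigr),\qquad m\geq1 .
\]
Here each $x_j$ lies in $\bV$ or is a bottom of $L$. Up to sign, this number is the coefficient of $b_{i_{s+1}}$ in $G_-G_+(b_{i_s}x_1\cdots x_m)$. By Proposition~\ref{prop:trees}(c), the integers $\ell_{i_s}$ increase strictly around the cycle, which is impossible.

So the graph is a tree. Fix the positions of the dual vectors, and draw an arrow out of each vertex along its dual input. The arrows lead either to a single vertex without a dual input, or to a single edge with two dual ends. Follow them from the leaves. At each vertex, the product of the other inputs has finitely many components in $A$, so the index of the dual input has finitely many possible values. This proves finite convergence.

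\emph{The primary correlators.} On trees only the second kind of state occurs. So the genus zero primary correlators on $\bV$ can be computed in $\bH$. By Propositions~\ref{prop:double} and~\ref{prop:trees}(b), they are those of $\alpha$.

Only coverings contribute to $f_g$ for $g\geq1$. A connected covering of $\Gamma=\Gamma_{g,I}$ of degree $m$ has first Betti number $m(g-1)+1$ and weight $\pm(\lambda_\Gamma t^I)^m$, divided by the order of its automorphism group. There is just one covering of degree one. This gives~\eqref{eq:covers}.

\emph{The hypotheses of Lemma~\ref{lem:data}.} A contributing graph has $3g-3+n-\sum k_i$ edges, which gives the degree~\eqref{eq:degree}. The string and dilaton equations follow from those for the $\psi$-integrals at the vertices. The only additional terms have a trivalent vertex with an input $1$ and a bottom, and we have seen that they vanish. For the same reason $\langle\tau_0(1)\rangle_1=0$. The one-vertex graph gives $\langle\tau_1(1)\rangle_1=\chi/24$.

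Finally, the genus zero recursion relation is proved in~\cite{LSS} as an identity between sums over trees that follows from axioms (1)--(4). A tree is a composition of products and operators, so that proof applies in any rank. \qed

\section{The obstruction in dimensions one and two}\label{sec:obstruction}

\subsection{Regularized algebras}\label{sec:regularized}

In this section $R$ is any commutative $\C$-algebra, and we keep only the grading modulo $2$.

A \emph{regularized cyclic Hodge algebra} is a commutative Frobenius algebra $H$ in an $R$-linear symmetric tensor supercategory whose unit object has endomorphism ring $R$. It carries a differential $Q$ and an action of the dg algebra $E$ of Section~\ref{sec:operad}. We require axioms (2)--(5), and we require that the image $H_0$ of $\Pi_0$ is an ordinary free supermodule of finite rank that contains the unit.

In other words, all graphs have values, and these values obey the rules that hold in finite dimension. Algebras of finite rank are a special case.

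\begin{proposition}\label{prop:handle}
In a regularized cyclic Hodge algebra, $e^2G_-(x)=0$ for all $x$.
\end{proposition}

Let $\E$ be the Hodge bundle.

\begin{proposition}\label{prop:ch3}
Suppose that the potential of a CohFT $\alpha$ is the potential of a regularized cyclic Hodge algebra. Then
\[
\int_{\oM_{g,n}}\ch_3(\E)\,\alpha_{g,n}(v_1,\dots,v_n)\,\psi_1^{k_1}\cdots\psi_n^{k_n}=0
\]
whenever $k_1+\dots+k_n\neq3g-6+n$.
\end{proposition}

\subsection{Proofs}

\subsubsection{Proof of Proposition~\ref{prop:handle}}

We write identities between multilinear maps as if all arguments were even. Put
\[
X_a(b)=\{a,b\}=G_-(ab)-G_-(a)b-aG_-(b).
\]
The $7$-term relation says that $X_{ab}=aX_b+bX_a$. The cyclic property of the supertrace gives $\str(cX_a)=-\int ec\,G_-(a)$. Apply this to $cX_{ab}=caX_b+cbX_a$. We get $\int ec\{a,b\}=0$, so $e\{a,b\}=0$.

It follows that $\delta=e^2G_-$ is a derivation, and that $\{e^2,b\}=2e\{e,b\}=0$. Together with the symmetry of $G_-$, these two facts give
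\begin{align*}
(\delta a,b)+(a,\delta b)&=(G_-(ab),e^2)=(ab,G_-(e^2)),\\
(\delta a,b)&=(a,G_-(e^2b))=(a,\delta b)+(ab,G_-(e^2)).
\end{align*}
Hence $2(a,\delta b)=0$, and $\delta=0$. \qed

\subsubsection{Proof of Proposition~\ref{prop:ch3}}

Put $\widetilde Z=\exp(-(G_-G_+z)\hat{\ }\,)Z^\circ$. By~\cite[Section 5]{Sha}, we have $Z=\widetilde Z|_{H_0}$ and $Q\widetilde Z=0$. These are identities between sums over graphs that follow from the axioms, so they hold in our setting.

For a symmetric operator $O$, write $\mathcal D_O=(Oz^3)\hat{\ }$. Mumford's formula~\cite{Mum}, in the form given in~\cite{FP}, says the following. If $Y$ is the potential of a CohFT, then $Y^{-1}\mathcal D_1Y$ is a universal non-zero multiple of the generating series of its correlators with $\ch_3(\E)$ inserted.

Apply this to the TFT. We get $\mathcal D_1Z^\circ=CZ^\circ$, where the coefficients of $C$ are multiples of
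\[
\int_{\oM_{g,n}}\ch_3(\E)\,\psi_1^{k_1}\cdots\psi_n^{k_n}\cdot\int e^gx_1\cdots x_n .
\]
Since $\ch_3(\E)=0$ for $g\leq1$, each term contains $e^2$. By Proposition~\ref{prop:handle}, all derivatives of $C$ along the image of $G_-$ vanish. So multiplication by $C$ commutes with $(G_-G_+z)\hat{\ }$. The operator $\mathcal D_1$ commutes with it too, because $z^3$ is central in the upper triangular Lie algebra. Therefore $\mathcal D_1\widetilde Z=C\widetilde Z$.

Now $\mathcal D_1=\mathcal D_{\Pi_0}+\mathcal D_{\Pi_4}$, and $\mathcal D_{\Pi_4}=\pm[Q,\mathcal D_{G_+}]$. Thus $\mathcal D_{\Pi_4}\widetilde Z$ is $Q$-exact, and its restriction to $H_0$ vanishes. The operator $\mathcal D_{\Pi_0}$ restricts to the operator $\mathcal D_1$ of $H_0$. We obtain
\[
Z^{-1}\mathcal D_1Z=C|_{H_0}.
\]
The right hand side contains only terms with $\sum k_i=3g-6+n$. \qed

\subsubsection{Proof of Theorem~\ref{thm:nogo}}

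It is enough to contradict Proposition~\ref{prop:ch3} in the coefficient of $q^0$. There the virtual class is the Euler class of $\E^\vee\otimes T_X$. Write $\lambda_i=c_i(\E)$. We use Mumford's relation $c(\E)c(\E^\vee)=1$ and two facts from~\cite{Fab}: the class $\lambda_{g-1}\lambda_g$ vanishes on the boundary of $\oM_g$, and $\int_{\oM_g}\kappa_{g-2}\lambda_{g-1}\lambda_g\neq0$. By Mumford's formula, $\lambda_1=\kappa_1/12$ and $\ch_3(\E)=-\kappa_3/720$ modulo boundary terms.

Let $X$ be a curve with point class $p$. The constant term of $\alpha_{3,1}(p)$ is $-\lambda_3$. We have $6\ch_3(\E)=3\lambda_3-\lambda_1\lambda_2$, and $\lambda_3^2=0$ in genus $3$. So
\[
-\int_{\oM_{3,1}}\psi_1\ch_3(\E)\lambda_3=\frac1{18}\int_{\oM_3}\kappa_1\lambda_2\lambda_3\neq0 .
\]
Here $k_1=1$, while $3g-6+n=4$.

Let $X$ be a surface, and choose $v\in H^2(X)$ with $\int_Xc_1(X)v=1$. The constant term of $\alpha_{5,1}(v)$ is $-\lambda_4\lambda_5$. So
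\[
-\int_{\oM_{5,1}}\psi_1\ch_3(\E)\lambda_4\lambda_5=\frac1{90}\int_{\oM_5}\kappa_3\lambda_4\lambda_5\neq0 .
\]
Here $k_1=1$, while $3g-6+n=10$. \qed

\subsection{Remark}

The algebras $H_\lambda$ of Section~\ref{sec:construction} all contain the cyclic Hodge subalgebra $R\cdot1\oplus\bH\oplus R\cdot p$. The inclusion is a quasi-isomorphism that preserves the integral and all the operators. Yet by~\eqref{eq:covers}, the series $f_1$ is arbitrary, and for $d=3$ so are all $f_g$.

So Hodge field theory in positive genus is not a homotopy invariant of the algebra. For a Calabi-Yau threefold, every choice of the holomorphic ambiguity of~\cite{BCOV} is realized within one quasi-isomorphism class.

\end{document}
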